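\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bG}{\mathbb G}\newcommand{\bA}{\mathbb A}\newcommand{\bL}{\mathbb L}
\newcommand{\B}{\mathbb B}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cY}{\mathcal Y}\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}\newcommand{\fg}{\mathfrak g}\newcommand{\fn}{\mathfrak n}
\newcommand{\fL}{\mathfrak L}\newcommand{\fX}{\mathfrak X}
\newcommand{\pp}{\mathsf p}\newcommand{\qq}{\mathsf q}\newcommand{\se}{\mathsf e}
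\newcommand{\sT}{\mathsf T}\newcommand{\one}{\mathbf 1}
\newcommand{\dR}{\mathrm{dR}}\newcommand{\spec}{\mathrm{spec}}
\newcommand{\Nilp}{\mathrm{Nilp}}\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\LS}{\mathrm{LS}}\newcommand{\LSbar}{\overline{\mathrm{LS}}}
\DeclareMathOperator{\Dmod}{D-mod}\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\QCoh}{QCoh}\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\CT}{CT}\DeclareMathOperator{\Poinc}{Poinc}
\DeclareMathOperator{\Filt}{Filt}\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
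\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Truncation under geometric Langlands]{Harder--Narasimhan truncations of the constant sheaf\\ and the geometric Langlands equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suzuki showed that the geometric Langlands equivalence takes the constant sheaf on $\Bun_G$ to a spectral Poincar\'e sheaf. We extend his formula to the constant sheaf of any Harder--Narasimhan stratum, or any order-convex union of strata, extended by zero. The result holds for every reductive group, genus and degree. For the semistable locus the answer is an explicit coherent complex. We also compute the spectral counterpart of Harder--Narasimhan truncation on arbitrary D-modules. Its kernel comes from a line bundle on the wonderful compactification of the adjoint dual group.
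\end{abstract}

\maketitle

\section{Introduction}
Throughout, $e$ is an algebraically closed field of characteristic zero, $X$ is a connected smooth projective curve of genus $g$ with a fixed square root of $\omega_X$, and $G$ is a connected reductive group with dual group $\check G$. We write
\[
\bL_G\colon\Dmod(\Bun_G)\simeq\IndCoh_\Nilp(\LS_{\check G})
\]
for the geometric Langlands equivalence \cite{GLC}. Suzuki \cite{Suz} proved V.~Lafforgue's conjectural formula for $\bL_G(\omega_{\Bun_G})$. We find the image of the constant sheaf on the substacks of $\Bun_G$ cut out by Harder--Narasimhan inequalities. Suzuki's theorem is the case in which no inequality is imposed.

\subsection{Truncating the constant sheaf}
Let $\check B=\check T\check N$ be a Borel subgroup of $\check G$. Let $\Lambda$ be the character lattice of $\check T$, which is the coweight lattice of $G$. Let $\alpha_i$ ($i\in I$) be the simple coroots of $G$ and $\check\alpha_i$ its simple roots. Let $2\rho$ and $2\check\rho$ be the sums of the positive coroots and roots. Put
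\[
\varrho:=(2g-2)\rho\in\Lambda,\qquad \fa:=\check\fn/[\check\fn,\check\fn],\qquad\Omega\fa:=0\times_\fa0 .
\]
Our formulas use the correspondence
\[
\LS_{\check G}\xleftarrow{\ \iota\ }\cU:=\LS_{\check N}/\check T\xrightarrow{\ \Sigma\ }\Omega\fa/\check T,
\]
in which $\Sigma$ is induced by $\LS_{\check N}\to\LS_\fa=\mathrm C^\bullet_\dR(X)\otimes\fa[1]$ and the trace. Lafforgue's correspondence sees only a non-degenerate character of $\fa$ and a one-parameter subgroup of $\check T$. We keep the simple roots separate.

Let $\cZ:=\cU\times_{\Omega\fa/\check T}\B\check T$, and let $f\colon\cZ\to\LS_{\check G}$ be the projection. The stack $\cZ$ is quasi-smooth and $f$ is proper. So for $\lambda\in\Lambda$ we get a \emph{coherent} complex
\begin{equation}\label{eq:K}
\cK_\lambda:=f_*\big(\omega_{\cZ/\B\check T}\otimes\cO(\varrho-\lambda)\big)\big[\langle2\check\rho,\lambda-\varrho\rangle\big].
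\end{equation}
Here $\cO(\mu)$ is the pullback of the character $\mu$ from $\B\check T$. Let $\Psi$ be the right adjoint to the inclusion $\IndCoh_\Nilp\subset\IndCoh$.

For $\nu,\nu'\in\Lambda_\R$, write $\nu\le\nu'$ if $\nu'-\nu\in\sum_i\R_{\ge0}\,\alpha_i$. Call $(\lambda,\theta)\in\Lambda\times\Lambda_\R$ \emph{admissible} if $\theta$ is dominant and
\[
\theta-\lambda\in\textstyle\sum_i[0,1)\,\alpha_i .
\]
Thus $\lambda$ is obtained by rounding $\theta$ down, and it need not be dominant. Given $\theta$, each component of $\Bun_G$ with the same rational degree as $\theta$ is $\Bun_G^\lambda$ for exactly one such $\lambda$. Let $j_\lambda\colon U_\lambda\hookrightarrow\Bun_G$ be the open substack of bundles in $\Bun_G^\lambda$ whose Harder--Narasimhan coweight is $\le\theta$. It depends only on $\lambda$ (Lemma~\ref{lem:U}).

\begin{thm}\label{thm:open}
For every admissible pair $(\lambda,\theta)$,
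\[
\bL_G(j_{\lambda!}\,\omega_{U_\lambda})\simeq\Psi(\cK_\lambda).
\]
\end{thm}

If $\theta$ is central, then $U_\lambda$ is the semistable locus. For vector bundles of rank $n$ and degree $d$, the corresponding $\lambda$ has entries $\lfloor kd/n\rfloor-\lfloor(k-1)d/n\rfloor$.

The functor $\Psi$ loses no information about coherent complexes. In particular, the image of $j_{\lambda!}\omega_{U_\lambda}$ in $\QCoh(\LS_{\check G})$ is $\cK_\lambda$, whereas the image of $\omega_{\Bun_G}$ there is zero for non-abelian $G$. We also obtain a coherent description of the cohomology ring of the stack of semistable bundles.

\begin{cor}\label{cor:ext}
For $(\lambda,\theta)$ admissible, $H^\bullet_\dR(U_\lambda)\simeq\Ext^\bullet_{\LS_{\check G}}(\cK_\lambda,\cK_\lambda)$ as graded algebras.
\end{cor}

Theorem~\ref{thm:open} and Suzuki's theorem are two cases of one formula. Set
\[
\Poinc:=\Psi\circ\iota_*\circ\Sigma^!\colon\IndCoh(\Omega\fa/\check T)\to\IndCoh_\Nilp(\LS_{\check G}).
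\]
Order $\Lambda$ by $\lambda\preceq\mu$ if $\mu-\lambda\in\sum_i\Z_{\ge0}\,\alpha_i$. Koszul duality identifies the source of $\Poinc$ with presheaves of complexes on this poset (Lemma~\ref{lem:koszul}). Call a subset of a poset \emph{convex} if it contains every element lying between two of its elements. A convex $D\subset\Lambda$ defines a presheaf $\one_D$, equal to $e$ on $D$ with identity transition maps, and to zero elsewhere.

Let $\Lambda^+_\Q$ be the set of dominant rational coweights. The \emph{Langlands retraction} $\fL\colon\Lambda\to\Lambda_\Q^+$ sends $\lambda$ to the least dominant coweight that is $\ge\lambda$; see \cite{DG1}. If $S\subset\Lambda^+_\Q$ is convex, the bundles with Harder--Narasimhan coweight in $S$ form a locally closed substack $h_S\colon\Bun_G^S\hookrightarrow\Bun_G$.

\begin{thm}\label{thm:strata}
For every convex subset $S\subset\Lambda_\Q^+$,
\[
\bL_G\big(h_{S!}h_S^*\,\omega_{\Bun_G}\big)\simeq\Poinc\big(\one_{\fL^{-1}(S)}\big).
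\]
\end{thm}

For $S=\Lambda_\Q^+$ this is \cite[Theorem~6.2]{Suz}, and a singleton $S$ gives a single stratum. Corollary~\ref{cor:coefficients} allows coefficients in a local system.

\subsection{Truncating arbitrary D-modules}
In \S\ref{subsec:wonderful} we use the wonderful compactification of $\check G_{\mathrm{ad}}$ to construct a quasi-smooth stack $\LSbar_{\check G}$ with maps
\[
\LS_{\check G}\times\LS_{\check G}\xleftarrow{\ \overline\Delta\ }\LSbar_{\check G}\xrightarrow{\ \pi\ }\fa^*/\check T,
\]
where $\overline\Delta$ is proper. Let $\sT_\lambda$ be the endofunctor of $\IndCoh(\LS_{\check G})$ with coherent kernel $\overline\Delta_*\pi^!\cO(\varrho-\lambda)$. It preserves $\IndCoh_\Nilp$ and maps to the identity functor.

\begin{thm}\label{thm:all}
Let $(\lambda,\theta)$ be admissible, with $\langle\check\alpha_i,\theta\rangle\ge2g-2$ for all $i$. Then, as functors on all of $\Dmod(\Bun_G)$,
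\[
\bL_G\circ j_{\lambda!}\,j_\lambda^*\simeq\sT_\lambda\circ\bL_G .
\]
\end{thm}

The hypothesis is the one under which Drinfeld and Gaitsgory \cite{DG1} show that $j_{\lambda!}$ is defined on all D-modules. It is vacuous for $g\le1$.

\subsection{Relation to earlier work}
Theorems~\ref{thm:open} and~\ref{thm:strata} use Suzuki's theorem as an input, and we do not give a new proof of it. Theorem~\ref{thm:all} does not use it. We treat only $!$-extensions, not $*$-extensions or intermediate extensions. A different development of the spectral Whittaker construction, to other nilpotent orbits, appears in \cite{GLR}.

For functions, the model is Arthur's truncation operator \cite{Art}, together with the inversion of the Harder--Narasimhan recursion \cite{LR}. Schiffmann and Vasserot \cite{SV} identified the spherical Hall algebra of a curve with a $K$-theoretic convolution algebra of commuting varieties. The rounded exponents that occur here for $\mathrm{GL}_n$ are familiar from Negu\c t's shuffle elements \cite{Neg}. Complexes of the same shape as \eqref{eq:K}, on the stack of commuting matrices, were studied by P\u adurariu and Toda \cite{PT1}.

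Semiorthogonal decompositions of coherent sheaves on $\LS_{\check G}$, defined by weight conditions, are constructed in \cite{BPT}. In the Dolbeault setting, \cite{PT2} conjectures that such decompositions are Langlands dual to Harder--Narasimhan decompositions. Our results concern explicit objects and kernels rather than subcategories.

The stack $\LSbar_{\check G}$ imitates the Drinfeld--Lafforgue--Vinberg compactification of the diagonal of $\Bun_G$ \cite{Sch2}. The parallel between $\cK_\lambda$ and $\sT_\lambda$ was suggested by B\u alibanu's partial compactification of the universal centralizer \cite{Bal}. Our weight estimate uses the methods of Halpern-Leistner \cite{HL}.

\subsection{Outline of the proof}
Move $\theta$ to infinity along a generic dominant ray. Then $\lambda$ increases by one simple coroot at a time. At each step $U_\lambda$ gains a closed substack, which lies over the analogous open substack for a maximal Levi $M$. The complexes $\cK_\lambda$ behave in the same way: each successive cone is the spectral Eisenstein series of the analogous complex for $M$. By Suzuki's theorem and induction on the rank, $\bL_G^{-1}\Psi(\cK_\lambda)$ is therefore constant on $U_\lambda$, and on each added substack it is pulled back from $\Bun_M$.

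To show that it vanishes on the added substacks, it now suffices to show that its constant terms vanish there. On the spectral side this is a bound on weights, which we check at torus-fixed points. The bound holds for every admissible pair, so the argument reaches the semistable locus. The same fixed-point computation applies to $\sT_\lambda$.

Section~\ref{sec:prelim} collects background. Section~\ref{sec:spectral} constructs the spectral exact triangles, \S\ref{sec:weights} bounds the constant terms, and \S\ref{sec:conclusion} proves the theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
\begin{itemize}
\item On the spectral side all stacks and fiber products are derived, and pushforwards are ind-coherent. The center of $\check G$ is $\check Z$.
\item The symbol $\sim$ means isomorphism up to a cohomological shift.
\item A $T$-bundle has degree $\mu$ if the line bundle attached to each character $\check\lambda$ has degree $\langle\check\lambda,\mu\rangle$. For a parabolic $Q$ with Levi $M$, the components $\Bun_M^\mu$ and $\Bun_Q^\mu$ depend only on the class of $\mu$ in $\pi_1(M)$. We view elements $\kappa\in\pi_1(G)$ as cosets in $\Lambda$.
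\item $P_i$ is the standard maximal parabolic whose Levi $M_i$ omits the vertex $i$. The $\check\varpi_i$ are the rational combinations of roots with $\langle\check\varpi_i,\alpha_j\rangle=\delta_{ij}$. Thus $\check\varpi_i$ is a rational central cocharacter of $\check M_i$.
\item If $Q$ is a standard parabolic or the opposite of one, $2\rho_Q$ is the sum of the roots in the unipotent radical $\check N_Q$ of $\check Q$, and $\varrho_Q:=(2g-2)\rho_Q$. It is a central coweight of $M$.
\item A superscript $M$ indicates a construction carried out for $M$ in place of $G$. For standard $P$ we have $\varrho=\varrho_P+\varrho^M$.
\end{itemize}

\subsection{Filtrations and weights}\label{subsec:filt}
Let $\Theta=\bA^1/\bG_m$, where the coordinate function has weight $1$. For an algebraic stack $\cY$, locally almost of finite type and with affine diagonal, put $\Filt(\cY)=\Map(\Theta,\cY)$ and $\Grad(\cY)=\Map(\B\bG_m,\cY)$. These are algebraic stacks. Sheaves on $\Grad(\cY)$ decompose by weight. The map $\gr\colon\Filt(\cY)\to\Grad(\cY)$ has a section $\sigma$, the split filtration, and every filtration specializes to a split one. We use the following facts from \cite[\S1]{HL}, with the sign of the weights fixed as above.
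\begin{enumerate}
\item[(F1)] If $T_y$ is the tangent complex of $\cY$ at a graded point $y$, then the tangent complex of $\Filt(\cY)$ at $\sigma(y)$ is the summand $T_y^{\le0}$ of non-positive weights.
\item[(F2)] A perfect complex $E$ on a quasi-compact union of components of $\Filt(\cY)$ has a finite filtration whose graded pieces are the pullbacks along $\gr$ of the weight summands of $\sigma^*E$. If these weights are $\ge n$, then so are the weights of $\gr_*E$.
\end{enumerate}
For example, let $\chi$ be a cocharacter of a reductive group $\check H$. Let $\check L$ be its centralizer and $\check Q$ the parabolic with Lie algebra $\check{\mathfrak h}^{\le0}$. Then the part of $\gr\colon\Filt(\LS_{\check H})\to\Grad(\LS_{\check H})$ indexed by $\chi$ is $\LS_{\check Q}\to\LS_{\check L}$. The projection $\cU\to\B\check T$ arises similarly, since $\cU=\LS_{\check B}\times_{\LS_{\check T}}\B\check T$. By (F2), line bundles on $\LS_{\check Q}$ and on $\cU$ are pulled back from $\LS_{\check L}$ and $\B\check T$ respectively.

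\subsection{Eisenstein series and constant terms}
We write $\pp,\qq$ for the maps in both of the diagrams $\Bun_G\leftarrow\Bun_Q\to\Bun_M$ and $\LS_{\check G}\leftarrow\LS_{\check Q}\to\LS_{\check M}$. We have adjoint pairs
\[
\Eis_Q=\pp_!\qq^*,\quad\CT_Q=\qq_*\pp^!,\qquad\text{and}\qquad\Eis_Q^\spec=\pp_*\qq^*,\quad\CT^\spec_Q=\qq_*\pp^!.
\]
The spectral $\pp$ is proper and the spectral $\qq$ is quasi-smooth \cite[\S13.2]{AG}. The relative tangent complex of $\qq$ is the de Rham cohomology of the local system with fiber $\check\fn_Q$, shifted by $[1]$. By \S\ref{subsec:filt} there is thus a shifted line bundle $\cD_Q$ on $\LS_{\check M}$ with
\begin{equation}\label{eq:D}
\pp_*\qq^!(-)\simeq\Eis^\spec_Q(\cD_Q\otimes-),\qquad\cD_Q|_{\cU^M}\simeq\cO(-2\varrho_Q)[(2g-2)\dim\check N_Q].
\end{equation}
The center of $\check M$ acts on $\cD_Q$ by $-2\varrho_Q$.

\begin{lemma}\label{lem:Psi}
The functors $\pp_*\qq^!$, $\Eis_Q^\spec$ and $\CT_Q^\spec$, defined on all of $\IndCoh$, commute with $\Psi$. In particular they preserve nilpotent singular support.
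\end{lemma}
\begin{proof}
Both $\pp_*\qq^!$ and $\qq_*\pp^!$ have kernel $K=(\pp\times\qq)_*\omega_{\LS_{\check Q}}$. The singular codifferential of $\pp\times\qq$ kills a pair $(A,A')$ exactly when $A$ lies in $\check{\mathfrak q}$ and has image $-A'$ in $\check{\mathfrak m}$. Since $\omega_{\LS_{\check Q}}$ is perfect, the estimate for pushforwards \cite[\S\S7.1, 8.4]{AG} places the singular support of $K$ in the closed set where $A$ and $-A'$ have the same image in $\check\fg/\!/\check G$. On this set $A$ is nilpotent if and only if $A'$ is. Singular supports are compatible with products \cite[\S4.6]{AG}, so
\[
(\Psi\otimes\mathrm{id})K\simeq(\Psi\otimes\Psi)K\simeq(\mathrm{id}\otimes\Psi)K .
\]
Serre duality preserves singular support \cite[\S4.7]{AG}, so the endofunctor $\Psi$ is its own dual. This proves the claim for $\pp_*\qq^!$ and $\CT_Q^\spec$. The claim for $\Eis_Q^\spec$ follows from \eqref{eq:D}.
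\end{proof}

Let $t_Q$ be pushforward along the translation of $\Bun_M$ by $2\rho_Q(\omega_X^{1/2})$. This translation adds $\varrho_Q$ to degrees and to Harder--Narasimhan coweights. We need the following properties of $\bL_G$.

\begin{thm}[{\cite{GLC}, \cite[Theorems~14.2.2 and~15.1.2]{GLC3}}]\label{thm:GLC}\leavevmode
\begin{enumerate}
\item[(a)] $\bL_G$ identifies $\Dmod(\Bun_G^\mu)$ with the summand on which $\check Z$ acts by $-\mu$.
\item[(b)] On each component of $\Bun_M$ we have
\[
\bL_G\circ\Eis_Q\sim\Eis^\spec_Q\circ\,\bL_M\circ t_Q,\qquad\CT_Q^\spec\circ\,\bL_G\sim\bL_M\circ t_Q\circ\CT_Q .
\]
\item[(c)] $\bL_G(\pp_!\,\omega_{\Bun_B^\mu})\simeq\Psi\,\iota_*\cO(-\mu-\varrho)[-\langle2\check\rho,\mu+\varrho\rangle]$.
\end{enumerate}
\end{thm}

Part (a) comes from the compatibility with Hecke functors. Part (b) is stated in \cite{GLC3} for opposite parabolics, and the standard case follows by conjugating by $w_0$.

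Part (c) records the shift in (b) for a Borel; see also \cite[Theorem~5.2]{Suz}. Let $r_\mu=(g-1)\dim N+\langle2\check\rho,\mu\rangle$ be the relative dimension of $\Bun^\mu_{B^-}\to\Bun_T^\mu$. Then (b) holds exactly for $\Eis_{B^-}[r_\mu+r_\varrho]$. Apply this to $\omega_{\Bun_T^\mu}$, which $\bL_T\circ t_{B^-}$ sends to the pushforward of $\cO(\varrho-\mu)$ from $\B\check T$. Using $\qq^*\omega=\omega[-2r_\mu]$ and conjugating by $w_0$ gives (c).

On the automorphic side $\qq^!$ is fully faithful, and the second adjunction \cite[Theorem~1.2.3]{DG2} states that, for the maps $\pp,\qq$ attached to $P$,
\begin{equation}\label{eq:second}
\Hom(\cF,\pp_*\qq^!\cG)\simeq\Hom(\CT_{P^-}\cF,\cG),\qquad\cG\in\Dmod(\Bun_M^\mu).
\end{equation}

\subsection{Koszul duality}
Let $\beta\colon\B\check T\to\Omega\fa/\check T$ be the origin, and put
\[
\se_\lambda:=\beta_*\cO(\varrho-\lambda)[\langle2\check\rho,\lambda-\varrho\rangle].
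\]
\begin{lemma}\label{lem:koszul}
The functor $\mathcal M\mapsto(\lambda\mapsto\Hom(\se_\lambda,\mathcal M))$ is an equivalence
\[
\IndCoh(\Omega\fa/\check T)\simeq\Fun\big((\Lambda,\preceq)^{\mathrm{op}},\Vect\big).
\]
It sends $\se_\lambda$ to $\one_{\{\mu\preceq\lambda\}}$.
\end{lemma}
\begin{proof}
The $\se_\lambda$ are compact generators, and $\Ext^\bullet_{\Omega\fa}(e,e)=\Sym(\fa[-2])$. This algebra has one monomial of weight $\lambda-\mu$ if $\mu\preceq\lambda$, and none otherwise. That monomial has degree $\langle2\check\rho,\lambda-\mu\rangle$. So $\Hom(\se_\mu,\se_\lambda)$ is $e$ in degree zero if $\mu\preceq\lambda$ and vanishes otherwise. Composition is multiplication of monomials.
\end{proof}
In particular $\one_\kappa=\colim_{\lambda\in\kappa}\se_\lambda$ for $\kappa\in\pi_1(G)$, and the colimit is filtered.

\subsection{Harder--Narasimhan strata}
We refer to \cite{Sch1} for reduction theory. The next two lemmas are close to material in \cite{DG1}. We prove them in the form we need.

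For any $\lambda\in\Lambda$, let $U_\lambda\subset\Bun_G^\lambda$ consist of the bundles such that, for all $i$, the degree $\mu$ of every $P_i$-reduction satisfies $\langle\check\varpi_i,\mu-\lambda\rangle\le0$. This agrees with the introduction:

\begin{lemma}\label{lem:U}
If $(\lambda,\theta)$ is admissible, a bundle in $\Bun_G^\lambda$ lies in $U_\lambda$ if and only if its Harder--Narasimhan coweight $\nu$ satisfies $\nu\le\theta$.
\end{lemma}
\begin{proof}
The number $\langle\check\varpi_i,\mu-\lambda\rangle$ is an integer, so it is $\le0$ if and only if $\langle\check\varpi_i,\mu-\theta\rangle\le0$. The slope of every parabolic reduction is $\le\nu$, which proves one direction.

Conversely, take a bundle in $U_\lambda$ and let $J=\{j:\langle\check\alpha_j,\nu\rangle=0\}$. Write $\theta-\nu=a+b$, where $a$ involves the $\alpha_j$ with $j\in J$ and $b$ involves the others. The Harder--Narasimhan reduction induces $P_i$-reductions for $i\notin J$, so $b\ge0$. Then $\langle\check\alpha_j,a\rangle=\langle\check\alpha_j,\theta-b\rangle\ge0$ for $j\in J$, whence $a\ge0$.
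\end{proof}

\begin{lemma}\label{lem:step}
Let $(\lambda,\theta)$ be admissible, with $\theta$ regular and $\langle\check\varpi_i,\theta-\lambda\rangle=0$. Put $P=P_i$ and $M=M_i$, so that $(\lambda,\theta)$ is also admissible for $M$. Let $Z=\qq^{-1}(U^M_\lambda)\subset\Bun_P^\lambda$.
\begin{enumerate}
\item[(a)] The map $\pp$ is a closed embedding of $Z$ into $U_\lambda$, with complement $U_{\lambda-\alpha_i}$.
\item[(b)] If $\langle\check\alpha_i,\theta\rangle>2g-2$, then $\qq^!\colon\Dmod(U_\lambda^M)\to\Dmod(Z)$ is an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a point of $Z$, and let $\nu$ be the Harder--Narasimhan coweight of its $M$-bundle. Then $\theta-\nu$ is a non-negative combination of the $\alpha_j$ with $j\ne i$, so
\[
\langle\check\alpha_i,\nu\rangle\ge\langle\check\alpha_i,\theta\rangle>0 .
\]
Hence $\nu$ is dominant for $G$, and the Harder--Narasimhan reduction of the $M$-bundle gives that of the $G$-bundle. It follows that $\pp(Z)\subset U_\lambda$ and that each geometric fiber of $\pp|_Z$ has at most one point. Moreover all Harder--Narasimhan slopes of the vector bundle attached to $\fn_P$ are $\ge\langle\check\alpha_i,\theta\rangle$. Its dual, attached to $\fg/\mathfrak p$, thus has no sections, so $\pp|_Z$ is unramified.

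Conversely, consider a point of $\Bun_P^\lambda$ over $U_\lambda$. A reduction of its $M$-bundle to the $j$-th maximal parabolic of $M$ induces a $P_j$-reduction of the $G$-bundle. So the inequalities defining $U_\lambda$ imply those defining $U_\lambda^M$. Therefore $Z=\Bun_P^\lambda\times_{\Bun_G}U_\lambda$, and the image of $Z$ is $U_\lambda\setminus U_{\lambda-\alpha_i}$.

A boundary point of Drinfeld's compactification of $\Bun_P^\lambda$ saturates to a $P$-reduction of degree $\mu$ with $\langle\check\varpi_i,\mu-\lambda\rangle>0$. There are no such points over $U_\lambda$, so $Z\to U_\lambda$ is proper. This proves (a).

In case (b), the slope bound shows that $H^1$ vanishes for the bundles attached to $\fn_P$ and its subquotients. So $Z\to U_\lambda^M$ is smooth and its fibers are classifying stacks of unipotent groups.
\end{proof}

\begin{defn}\label{def:chain}
Let $(\lambda,\theta)$ be admissible. Choose a regular dominant $v\in\sum_i\R\alpha_i$, and note that its coefficients are positive. Take $v$ generic, so that for $t>0$ at most one coefficient of $\theta+tv-\lambda$ is an integer. Let $t_1<t_2<\cdots$ be the positive times at which a coefficient is an integer, and let $i(k)$ be the index of that coefficient at time $t_k$. Set
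\[
\lambda_0=\lambda,\qquad\lambda_k=\lambda_{k-1}+\alpha_{i(k)},\qquad\theta_k=\theta+t_kv .
\]
We call this a \emph{chain} starting at $(\lambda,\theta)$.
\end{defn}
The $\lambda_k$ are cofinal in the class of $\lambda$. For $k\ge1$, Lemma~\ref{lem:step} applies to $(\lambda_k,\theta_k)$ and $i(k)$. We obtain locally closed substacks
\[
h_k\colon Z_k=U_{\lambda_k}\setminus U_{\lambda_{k-1}}\hookrightarrow\Bun_G
\]
which stratify $\Bun_G^\lambda\setminus U_\lambda$. If $G$ is a torus, the chain consists of $\lambda_0$ alone.

\section{Truncation on the spectral side}\label{sec:spectral}

\subsection{The truncated Poincar\'e sheaves}
The maps $\cZ\to\cU\to\LS_{\check B}$ are closed embeddings, so $f$ is proper. The tangent complex of $\cZ\to\B\check T$ at a point $y$ is
\begin{equation}\label{eq:TZ}
\operatorname{fib}\big(\mathrm C^\bullet_\dR(X,\check\fn_y)[1]\to\fa[-1]\big).
\end{equation}
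Since $H^2_\dR(X,\check\fn_y)\to H^2_\dR(X)\otimes\fa=\fa$ is surjective, $\cZ$ is quasi-smooth. By base change, $\cK_\lambda=\iota_*\Sigma^!\se_\lambda$. So $\cK_\lambda$ is functorial in $\lambda\in(\Lambda,\preceq)$, and $\Psi\cK_\lambda=\Poinc(\se_\lambda)$.

\begin{prop}\label{prop:K-triangle}
Let $P=P_i$ and $M=M_i$. For every $\lambda\in\Lambda$,
\[
\operatorname{cone}(\cK_{\lambda-\alpha_i}\to\cK_\lambda)\sim\Eis_P^\spec\big(\cK^M_{\lambda+\varrho_P}\big).
\]
\end{prop}
\begin{proof}
Let $r\colon\Omega\fa/\check T\to\Omega\fa^M/\check T$ be the projection. The complex $\Hom(\se_\mu,r^!r_*\se_\lambda)=\Hom(r_*\se_\mu,r_*\se_\lambda)$ vanishes unless $\lambda-\mu\in\sum_{j\ne i}\Z_{\ge0}\,\alpha_j$. For such $\mu$, the unit $\se_\lambda\to r^!r_*\se_\lambda$ is an isomorphism on $\Hom(\se_\mu,-)$. By Lemma~\ref{lem:koszul} we get an exact triangle
\[
\se_{\lambda-\alpha_i}\to\se_\lambda\to r^!r_*\se_\lambda,\qquad\text{where }r_*\se_\lambda\sim\se^M_{\lambda-\varrho_P}.
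\]
Now $\cU=\LS_{\check P}\times_{\LS_{\check M}}\cU^M$, and $r\circ\Sigma$ is the projection to $\cU^M$ followed by $\Sigma^M$. By base change, the cone in question is a shift of $\pp_*\qq^!\cK^M_{\lambda-\varrho_P}$. We conclude by \eqref{eq:D} and the projection formula.
\end{proof}

In our notation, Suzuki's theorem takes the following form. We leave the shift undetermined for now, and show in \S\ref{subsec:strata} that it is zero.

\begin{prop}\label{prop:suzuki}
For each $\kappa\in\pi_1(G)$ there is an integer $s_\kappa$ such that $\Poinc(\one_\kappa)\simeq\bL_G(\omega_{\Bun_G^\kappa})[s_\kappa]$.
\end{prop}
\begin{proof}
Let $\bG_m$ act on $\check N$ through $2\check\rho$ and on $\bA^1$ with weight two. A non-degenerate character of $\fa$ and the cocharacter $2\check\rho$ give maps
\[
\Omega\bA^1/\bG_m\xleftarrow{\ s\ }\Omega\fa/\bG_m\xrightarrow{\ a\ }\Omega\fa/\check T .
\]
Let $e(n)$ be the skyscraper of weight $n$ on $\Omega\bA^1/\bG_m$, and let
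\[
\exp=\bigoplus_{\epsilon\in\Z/2}\ \colim_{n\equiv\epsilon}\ e(-n)[n].
\]
By \cite[Theorem~6.2]{Suz}, $\bL_G(\omega_{\Bun_G})$ is the value of the functor of \cite[Definition~4.3]{Suz} on the skyscraper at the trivial $\check Z$-local system. That skyscraper is the pushforward of the regular representation along the map $\B\mu_2\to\LS_{\check Z}$ induced by $2\check\rho$. So, up to a shift on each of the two summands, this value is obtained from $\exp$ by $!$-pullback to $\LS_{\check N}/\bG_m$, pushforward to $\LS_{\check G}$, and $\Psi$. (The projection $\Psi$ is left implicit in \cite{Suz}.) By base change, the result is $\Poinc(a_*s^!\exp)$.

Put $n=\langle2\check\rho,\lambda-\varrho\rangle$. Then
\[
\Hom(\se_\lambda,a_*s^!\exp)=\Hom(s_*a^*\se_\lambda,\exp)=\Hom(e(-n)[n],\exp)=e .
\]
The transition maps are invertible because the character is non-degenerate. Since each $\kappa$ is a filtered poset, $a_*s^!\exp\simeq\bigoplus_\kappa\one_\kappa$. Finally $\check Z$ acts on $\Poinc(\one_\kappa)$ by $-\kappa$, so Theorem~\ref{thm:GLC}(a) matches the summands.
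\end{proof}

\subsection{The truncation functors}\label{subsec:wonderful}
Let $Y$ be the wonderful compactification of $\check G_{\mathrm{ad}}$, with boundary divisors $Y_i$, and let $\cW=Y/(\check G\times\check G)$. The closed orbit contains a base point with stabilizer $\check B\times\check B^-$. For $\lambda\in\Lambda$ there is an equivariant line bundle $\cO(\lambda)$ on $Y$ whose fiber at that point is the character $(\lambda,-\lambda)$, and $\cO(Y_i)=\cO(-\alpha_i)$. These line bundles and the equations $z_i$ of the $Y_i$ define a map $u\colon\cW\to\fa^*/\check T$. The following facts are standard; see \cite{DP} and \cite[Appendix~D]{DG2}.
\begin{enumerate}
\item[(W1)] The map $u$ is smooth with relative tangent complex $\widetilde\fg[1]$. Here $\widetilde\fg$ is the kernel of the surjection from $(\check\fg\oplus\check\fg)\otimes\cO_Y$ to the logarithmic tangent bundle. Its fiber at the base point is $\check{\mathfrak b}\times_{\check{\mathfrak t}}\check{\mathfrak b}^-$.
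\item[(W2)] Over the open substack $\B\check Z\subset\fa^*/\check T$, the stack $\cW$ is $\B\check G\times\B\check Z$. It maps to $\B(\check G\times\check G)$ by $(h,z)\mapsto(zh,h)$.
\item[(W3)] Let $P=P_i$ and $M=M_i$. Over $\{z_i=0\}=(\fa^M)^*/\check T$, the stack $\cW$ is $\B(\check P\times\check P^-)\times_{\B(\check M\times\check M)}\cW^M$, and $u$ is induced by $u^M$.
\end{enumerate}

We also need a general observation. Fix $x\in X(e)$. For any smooth projective variety $Y'$ acted on by a connected reductive group $\check H$, evaluation at $x$ is a closed embedding
\begin{equation}\label{eq:ev}
\Map(X^\dR,Y'/\check H)\hookrightarrow\LS_{\check H}\times_{\B\check H}Y'/\check H .
\end{equation}
Indeed, it is a monomorphism on classical truncations, since a horizontal section is determined by its value at $x$. An equivariant embedding $Y'\subset\mathbb P(V)$ reduces its properness to that of the spectral map $\pp$ for the stabilizer of a line in $\mathrm{GL}(V)$.

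\begin{defn}
Let
\[
\LSbar_{\check G}:=\Map(X^\dR,\cW)\times_{\Map(X^\dR,\,\fa^*/\check T)}\fa^*/\check T,
\]
where $\fa^*/\check T$ is embedded as the constant maps. Let $\overline\Delta$ and $\pi$ be the projections to $\LS_{\check G}\times\LS_{\check G}$ and $\fa^*/\check T$. Put
\[
\sT_\lambda(\cF):=\operatorname{pr}_{1*}\big(\overline\Delta_*\pi^!\cO(\varrho-\lambda)\otimes^!\operatorname{pr}_2^!\cF\big).
\]
\end{defn}
The constant maps form a closed substack, because $\B\check T\to\LS_{\check T}$ is a closed embedding. So $\overline\Delta$ is proper by \eqref{eq:ev}. By (W1), the tangent complex of $\pi$ at $y$ is
\begin{equation}\label{eq:TLS}
\mathrm C^\bullet_\dR(X,\widetilde\fg_y)[1],
\end{equation}
so $\LSbar_{\check G}$ is quasi-smooth. Multiplication by the $z_i$ makes $\sT_\lambda$ functorial in $\lambda\in(\Lambda,\preceq)$. The center $\check Z$ acts on the image of $\sT_\lambda$ by $-\lambda$.

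\begin{prop}\label{prop:T-triangle}\leavevmode
\begin{enumerate}
\item[(a)] The functor $\colim_{\lambda\in\kappa}\sT_\lambda$ is the projection to the summand on which $\check Z$ acts by $-\kappa$.
\item[(b)] For $P=P_i$ and $M=M_i$, there is an exact triangle
\[
\sT_{\lambda-\alpha_i}(\cF)\to\sT_\lambda(\cF)\to\Eis_P^\spec\big(\cD_P\otimes\sT^M_{\lambda-\varrho_P}\CT^\spec_{P^-}(\cF)\big).
\]
\item[(c)] Each $\sT_\lambda$ preserves $\IndCoh_\Nilp(\LS_{\check G})$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The sheaf $\colim_{\lambda\in\kappa}\cO(\varrho-\lambda)$ on $\fa^*/\check T$ is the pushforward of the character $-\kappa$ from the open substack $\B\check Z$. By (W2), $\pi^{-1}(\B\check Z)=\LS_{\check G}\times\B\check Z$. So the colimit functor sends $\cF$ to the pushforward of $\cF\boxtimes\cO(-\kappa)$ along the action map $\LS_{\check G}\times\B\check Z\to\LS_{\check G}$. This is the stated projection.

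(b) The cone of $z_i\colon\cO(\varrho-\lambda+\alpha_i)\to\cO(\varrho-\lambda)$ is the pushforward of $\cO(\varrho-\lambda)$ from $\{z_i=0\}$. By (W3), the preimage of this divisor under $\pi$ is
\[
\LS_{\check P}\times_{\LS_{\check M}}\LSbar_{\check M}\times_{\LS_{\check M}}\LS_{\check P^-}.
\]
By base change, the cone of $\sT_{\lambda-\alpha_i}\to\sT_\lambda$ is $\pp_*\qq^!\circ\sT^M_{\lambda-\varrho_P}\circ\CT_{P^-}^\spec$. Now use \eqref{eq:D}.

(c) Let $\cF$ have nilpotent singular support. By Lemma~\ref{lem:Psi} and induction on $|I|$, so do the cones in (b). By (a), $\sT_\lambda\cF$ is the fiber of a map from a summand of $\cF$ to a colimit of iterated extensions of such cones.
\end{proof}

\section{Weights of the constant term functors}\label{sec:weights}

\subsection{A fixed-point estimate}
Let $\check H,\chi,\check Q,\check L$ be as in \S\ref{subsec:filt}, with $\check H$ connected. Let $Y'$ be a smooth projective $\check H$-variety. Let $\cY$ be a quasi-smooth stack with a closed embedding into $\Map(X^\dR,Y'/\check H)$, and let $\phi\colon\cY\to\LS_{\check H}$ be the projection. Denote by $\cY^-\subset\Filt(\cY)$ and $\cY^0\subset\Grad(\cY)$ the preimages of $\LS_{\check Q}$ and $\LS_{\check L}$.

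\begin{lemma}\label{lem:weights}
Let $\cE$ be a line bundle on $\cY$. Suppose that
\begin{equation}\label{eq:wt}
\wt(\cE_y)-\wt(\det T_y^{<0})\ge n\qquad\text{for all }y\in\cY^0,
\end{equation}
where $T_y$ is the tangent complex of $\cY$. Then $\qq_*\pp^!\phi_*(\cE\otimes\omega_\cY)\in\IndCoh(\LS_{\check L})$ has $\chi$-weights $\ge n$.
\end{lemma}
\begin{proof}
Let $\fX=\LS_{\check Q}\times_{\LS_{\check H}}\cY$. By base change, the object in question is the pushforward of $\cE\otimes\omega_\fX$ to $\LS_{\check L}$.

We first describe the map $b\colon\cY^-\to\fX$. A filtration over a classical test scheme factors through a closed substack as soon as its value at $1\in\Theta$ does. By \eqref{eq:ev}, on classical truncations $b$ is therefore a base change of the analogous map for $Y'/\check H\to\B\check H$. That map is $\bigsqcup_cY'_c/\check Q\to Y'/\check Q$, where the $Y'_c$ are the Bia\l ynicki-Birula cells of $\chi$ for $t\to\infty$. The cells can be ordered so that their initial unions are closed. Thus $b$ is a finite stratification of $\fX$ by locally closed embeddings $b_c\colon\cY_c^-\to\fX$.

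It follows that $\omega_\fX$ is a finite iterated extension of the pushforwards of the dualizing sheaves of the formal completions along the strata. Let $\cN=T_{\cY^-/\fX}[1]$ be the normal complex, which is perfect. The filtration by infinitesimal neighborhoods \cite[Chapter~9, \S5]{GR} writes each of these pushforwards as a colimit of iterated extensions of the objects $b_{c*}(\Sym^k\cN\otimes\omega_{\cY_c^-})$, $k\ge0$. So it suffices to bound the weights of the pushforwards to $\LS_{\check L}$ of
\[
E_k:=\cE\otimes\Sym^k\cN\otimes\omega_{\cY^-}.
\]

By (F1), $\cY^-$ is quasi-smooth at split filtrations, hence everywhere. So $\omega_{\cY^-}$ is a shifted line bundle, and its weight at $\sigma(y)$ is $-\wt(\det T_y^{<0})$. The tangent complex of $\fX$ at $y$ has the same non-positive part as $T_y$, because $\LS_{\check Q}\to\LS_{\check H}$ is an isomorphism on the non-positive parts of tangent complexes. So $\cN$ has positive weights at $\sigma(y)$. Hence $E_k$ is perfect, and $\sigma^*E_k$ has weights $\ge n$ by \eqref{eq:wt}.

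By (F2), the quasi-coherent pushforward $\gr_*E_k$ has weights $\ge n$. The same holds for the ind-coherent pushforward, which is bounded below because $E_k$ is coherent. Finally, pushforward along $\cY^0\to\LS_{\check L}$ preserves weights.
\end{proof}

\subsection{The constant terms of the truncations}
Call an object $\cF\in\IndCoh(\LS_{\check G})$ \emph{$\theta$-bounded} if, for every $i$, the $\check\varpi_i$-weights of $\CT^\spec_{P_i^-}(\cF)$ are $\ge\langle\check\varpi_i,\varrho-\theta\rangle$.

\begin{prop}\label{prop:bounded}
Let $(\lambda,\theta)$ be admissible. Then $\Psi\cK_\lambda$ is $\theta$-bounded, and so is $\sT_\lambda(\cF)$ for every $\cF$.
\end{prop}
\begin{proof}
Fix $i$. We apply Lemma~\ref{lem:weights} to an integral multiple of $\check\varpi_i$ and rescale the weights. For a real number $a$, put $a_-=\max(0,-a)$.

By Lemma~\ref{lem:Psi}, for the first claim it suffices to treat $\cK_\lambda$. Take $Y'=\check G/\check B$, $\cY=\cZ$ and $\cE=\cO(\varrho-\lambda)$. Evaluating a point $y\in\cY^0$ at $x$ gives a cocharacter of $\check B$, which is conjugate in $\check B$ to some Weyl translate $\eta$ of $\check\varpi_i$. Each weight summand of the local system $\check\fn_y$ has Euler characteristic $2-2g$ times its rank. So by \eqref{eq:TZ}, modulo trivial representations of $\bG_m$,
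\[
[T_y]=(2g-2)[\check\fn]+[\fa],
\]
where $\bG_m$ acts through $\eta$. The left side of \eqref{eq:wt} is therefore
\begin{equation}\label{eq:m}
m(\eta)=\langle\eta,\varrho-\lambda\rangle+(2g-2)\sum_{\alpha>0}\langle\eta,\alpha\rangle_-+\sum_{j\in I}\langle\eta,\alpha_j\rangle_- .
\end{equation}
The terms involving the genus add up to
\[
\langle\eta,\varrho\rangle+(2g-2)\sum_{\alpha>0}\langle\eta,\alpha\rangle_-=(g-1)\sum_{\alpha>0}|\langle\eta,\alpha\rangle|=\langle\check\varpi_i,\varrho\rangle,
\]
since the middle expression is Weyl-invariant. Write $\theta=\lambda+\sum_jc_j\alpha_j$. We have $a_-\ge-c_ja$ for all $a$, because $0\le c_j<1$. The remaining terms thus satisfy
\[
-\langle\eta,\lambda\rangle+\sum_j\langle\eta,\alpha_j\rangle_-\ \ge\ -\langle\eta,\theta\rangle\ \ge\ -\langle\check\varpi_i,\theta\rangle,
\]
where the last step uses that $\theta$ is dominant. So $m(\eta)\ge\langle\check\varpi_i,\varrho-\theta\rangle$, as required.

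For the second claim, take $\check H=\check G\times\check G$, $\chi=(\check\varpi_i,0)$, $Y'=Y$ and $\cY=\LSbar_{\check G}$. Since $\omega_{\fa^*/\check T}\sim\cO(\sum_j\alpha_j)$, we have
\[
\pi^!\cO(\varrho-\lambda)\sim\cE\otimes\omega_\cY,\qquad\cE=\cO\big(\varrho-\lambda-\textstyle\sum_j\alpha_j\big).
\]
The object bounded in Lemma~\ref{lem:weights} is then a shift of the kernel of $\CT^\spec_{P_i^-}\circ\,\sT_\lambda$.

Evaluating $y\in\cY^0$ at $x$ gives a $\chi$-fixed point of $Y$. By \eqref{eq:TLS}, modulo trivial representations, $[T_y]$ is the fiber at that point of $(2g-2)[\widetilde\fg]+\sum_j[\cO(-\alpha_j)]$. So the left side of \eqref{eq:wt} depends only on the component of the fixed locus $Y^\chi$. Each component contains a $\check T\times\check T$-fixed point, and such points lie in the closed orbit. Translating to the base point replaces $\chi$ by $(\eta,0)$, with $\eta$ a Weyl translate of $\check\varpi_i$. By (W1) we get
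\[
[T_y]=(2g-2)[\check\fn]+[\fa^*].
\]
Since $-a+(-a)_-=a_-$, the left side of \eqref{eq:wt} is again the number $m(\eta)$ of \eqref{eq:m}.
\end{proof}

\section{Proofs of the theorems}\label{sec:conclusion}

\subsection{Recognizing extensions by zero}
\begin{lemma}\label{lem:recognition}
Fix a chain starting at an admissible pair $(\lambda,\theta)$. Let $\cF_0\to\cF_1\to\cdots$ be D-modules on $\Bun_G^\lambda$ with colimit $\cF$. Suppose that $\bL_G(\cF_0)$ is $\theta$-bounded, and that for all $k\ge1$
\[
\operatorname{cone}(\cF_{k-1}\to\cF_k)\simeq\Eis_{P_{i(k)}}(\cG_k),\qquad\cG_k\in\Dmod\big(\Bun^{\lambda_k}_{M_{i(k)}}\big).
\]
Suppose also that one of the following holds:
\begin{enumerate}
\item[(a)] $\langle\check\alpha_i,\theta\rangle\ge2g-2$ for all $i$; or
\item[(b)] $\cF\sim\omega_{\Bun_G^\lambda}$, and each $\cG_k$ is a shift of the $!$-extension of the dualizing sheaf of $U_{\lambda_k}^{M_{i(k)}}$.
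\end{enumerate}
Then $\cF_0\to\cF$ is the counit $j_{\lambda!}j_\lambda^*\cF\to\cF$.
\end{lemma}
\begin{proof}
Fix $k\ge1$, and write $i=i(k)$, $P=P_i$ and $M=M_i$. We have
\begin{equation}\label{eq:beyond}
\langle\check\varpi_i,\lambda_k\rangle>\langle\check\varpi_i,\theta\rangle\ge\langle\check\varpi_i,\lambda\rangle .
\end{equation}
So the image of $\Bun_P^{\lambda_k}$ misses $U_\lambda$, and $j_\lambda^*\Eis_P(\cG_k)=0$. Hence $\cF_0\to\cF$ is an isomorphism over $U_\lambda$. It remains to show that $\Hom(\cF_0,\mathcal H)=0$ for every $\mathcal H\in\Dmod(\Bun_G^\lambda)$ with $j_\lambda^*\mathcal H=0$.

Such an $\mathcal H$ is the limit of the objects $j_{\lambda_m*}j_{\lambda_m}^*\mathcal H$. Each of these is a finite iterated extension of objects in the images of the $h_{k*}$. So it suffices to show
\begin{equation}\label{eq:goal}
\Hom(\cF_0,h_{k*}\mathcal H')=0\qquad\text{for all }\mathcal H'\in\Dmod(Z_k).
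\end{equation}

By Theorem~\ref{thm:GLC}, the restriction of $\CT_{P^-}(\cF_0)$ to $\Bun_M^{\lambda_k}$ corresponds to the summand of $\CT_{P^-}^\spec(\bL_G\cF_0)$ with central character $\varrho_P-\lambda_k$. That summand has $\check\varpi_i$-weight $\langle\check\varpi_i,\varrho-\lambda_k\rangle$. It vanishes by \eqref{eq:beyond} and $\theta$-boundedness. For $\cG\in\Dmod(U^M_{\lambda_k})$, the second adjunction \eqref{eq:second} now gives
\begin{equation}\label{eq:vanish}
\Hom(\cF_0,h_{k*}\qq^!\cG)=\Hom(\cF_0,\pp_*\qq^!j^M_{\lambda_k*}\cG)=\Hom(\CT_{P^-}\cF_0,j^M_{\lambda_k*}\cG)=0 .
\end{equation}

In case (a) we have $\langle\check\alpha_i,\theta_k\rangle>2g-2$. By Lemma~\ref{lem:step}(b), every $\mathcal H'$ has the form $\qq^!\cG$, and \eqref{eq:goal} follows.

In case (b) we have $\Eis_P(\cG_k)\sim h_{k!}\omega_{Z_k}$. Let $\mathcal C=\operatorname{cone}(\cF_0\to\cF)$. Over each $U_{\lambda_m}$ it is a finite iterated extension of shifts of the $h_{k!}\omega_{Z_k}$ with $k\le m$. So $\mathcal C$ and $\cF_0$ are holonomic, and $h_k^*\mathcal C\sim\omega_{Z_k}$. Also $h_k^*\cF\sim\omega_{Z_k}$, since $Z_k$ is smooth. Both objects lie in the image of the fully faithful functor $\qq^!$. Hence so does the fiber of the map between them, say $h_k^*\cF_0\simeq\qq^!\cG$. By \eqref{eq:vanish}, the identity of $h_k^*\cF_0$ is zero. Thus $h_k^*\cF_0=0$, which gives \eqref{eq:goal}.
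\end{proof}

\subsection{The open substacks}
\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Theorem~\ref{thm:GLC}(a), both functors kill D-modules on components other than $\Bun_G^\lambda$. So let $\cF\in\Dmod(\Bun_G^\lambda)$. Choose a chain and put $\cF_k=\bL_G^{-1}\sT_{\lambda_k}\bL_G(\cF)$, which makes sense by Proposition~\ref{prop:T-triangle}(c). By part (a) of that proposition, $\colim\cF_k=\cF$.

By part (b), the $k$-th cone on the spectral side is $\Eis_P^\spec$ of an object with nilpotent singular support, where $P=P_{i(k)}$. The central character of that object is
\[
-2\varrho_P-(\lambda_k-\varrho_P)=-(\lambda_k+\varrho_P).
\]
By Theorem~\ref{thm:GLC}, the cone of $\cF_{k-1}\to\cF_k$ is thus the Eisenstein series of a D-module on the component of degree $\lambda_k$. By Proposition~\ref{prop:bounded}, Lemma~\ref{lem:recognition}(a) applies. It identifies the natural transformation $\bL_G^{-1}\sT_\lambda\bL_G\to\mathrm{id}$ with the counit of $(j_{\lambda!},j_\lambda^*)$.
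\end{proof}

\begin{prop}\label{prop:open}
Let $(\lambda,\theta)$ be admissible, and let $\kappa$ be the class of $\lambda$. Then $\bL_G^{-1}\Poinc$ takes the map $\se_\lambda\to\one_\kappa$ to the counit $j_{\lambda!}\omega_{U_\lambda}[s_\kappa]\to\omega_{\Bun_G^\kappa}[s_\kappa]$.
\end{prop}
\begin{proof}
We use induction on $|I|$. For a torus $\se_\lambda=\one_\kappa$, and there is nothing to add to Proposition~\ref{prop:suzuki}.

In general, choose a chain and put $\cF_k=\bL_G^{-1}\Psi\cK_{\lambda_k}$. By Proposition~\ref{prop:suzuki}, the colimit is $\omega_{\Bun_G^\kappa}[s_\kappa]$. Let $P=P_{i(k)}$ and $M=M_{i(k)}$. By Proposition~\ref{prop:K-triangle}, Lemma~\ref{lem:Psi} and Theorem~\ref{thm:GLC}(b), the cone of $\cF_{k-1}\to\cF_k$ is $\Eis_P(\cG_k)$ with
\[
\cG_k\sim t_P^{-1}\,\bL_M^{-1}\Psi\cK^M_{\lambda_k+\varrho_P}.
\]
The pair $(\lambda_k+\varrho_P,\theta_k+\varrho_P)$ is admissible for $M$, and translation carries $U^M_{\lambda_k}$ onto $U^M_{\lambda_k+\varrho_P}$. By induction, $\cG_k$ is a shift of the $!$-extension of the dualizing sheaf of $U^M_{\lambda_k}$. By Proposition~\ref{prop:bounded}, Lemma~\ref{lem:recognition}(b) applies.
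\end{proof}

\subsection{Unions of strata}\label{subsec:strata}
\begin{proof}[Proof of Theorems~\ref{thm:open} and~\ref{thm:strata}]
Fix $\kappa$, and work on $\Bun_G^\kappa$ and with presheaves on $\kappa$. Write $\omega'=\omega_{\Bun_G^\kappa}[s_\kappa]$, and put $\cF_S=\bL_G^{-1}\Poinc(\one_{\fL^{-1}(S)\cap\kappa})$ for convex $S$.

First let $D\subset\Lambda_\Q^+$ be downward closed. We may discard the elements of $D$ whose rational degree differs from that of $\kappa$. For $\theta\in D$, let $\lfloor\theta\rfloor\in\kappa$ be the element such that $(\lfloor\theta\rfloor,\theta)$ is admissible. For $\mu\in\kappa$, the conditions $\mu\preceq\lfloor\theta\rfloor$, $\mu\le\theta$ and $\fL(\mu)\le\theta$ are equivalent. Consequently
\[
\colim_{\theta\in D}\se_{\lfloor\theta\rfloor}\simeq\one_{\fL^{-1}(D)\cap\kappa}.
\]
Indeed, the value of the left side at $\mu$ is the homology of the poset $\{\theta\in D:\theta\ge\fL(\mu)\}$. This poset has a least element if $\fL(\mu)\in D$, and is empty otherwise.

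By Proposition~\ref{prop:open}, the map $\cF_D\to\omega'$ is therefore a colimit of the counits for the open substacks $U_{\lfloor\theta\rfloor}$. The $*$-restriction of $\cF_D$ to the stratum of coweight $\nu$ is that of $\omega'$, tensored with the homology of $\{\theta\in D:\theta\ge\nu\}$. So $\cF_D\to\omega'$ is an isomorphism on the strata with $\nu\in D$, and $\cF_D$ vanishes on the others. As the stratification is locally finite, $\cF_D\to\omega'$ is the counit $h_{D!}h_D^*\omega'\to\omega'$.

A convex set $S$ equals $D\setminus D'$, where its downward closure $D$ and the set $D'=D\setminus S$ are both downward closed. Then $\cF_S$ is the cone of $\cF_{D'}\to\cF_D$. This map is compatible with the counits to $\omega'$, so it is the canonical one. Hence
\begin{equation}\label{eq:upto}
\cF_S\simeq h_{S!}h_S^*\,\omega_{\Bun_G^\kappa}[s_\kappa].
\end{equation}

It remains to prove that $s_\kappa=0$. Take $S=\{\mu\}$ with $\mu\in\kappa$ regular dominant. If $\lambda\le\mu$ and $\lambda\ne\mu$, then $\lambda$ lies below a dominant coweight $\mu-\varepsilon\alpha_i$, so $\fL^{-1}(\mu)=\{\mu\}$. The stratum is $\Bun_B^\mu$, of codimension $c=(g-1)\dim N+\langle2\check\rho,\mu\rangle$. So \eqref{eq:upto} reads
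\[
\cF_S\simeq\pp_!\,\omega_{\Bun_B^\mu}[2c+s_\kappa].
\]
On the other hand, let $q\colon\Omega\fa/\check T\to\B\check T$ be the projection. Computing $\Hom(\se_\lambda,-)$ by adjunction gives $\one_{\{\mu\}}\simeq q^!\cO(\varrho-\mu)[\langle2\check\rho,\mu-\varrho\rangle]$. By \eqref{eq:D} for $Q=B$, and then Theorem~\ref{thm:GLC}(c),
\[
\Poinc(\one_{\{\mu\}})\simeq\Psi\,\iota_*\cO(-\mu-\varrho)\big[\langle2\check\rho,\mu-\varrho\rangle+(2g-2)\dim N\big]\simeq\bL_G\big(\pp_!\,\omega_{\Bun_B^\mu}\big)[2c].
\]
Thus $s_\kappa=0$. Proposition~\ref{prop:open} now gives Theorem~\ref{thm:open}, and summing \eqref{eq:upto} over $\kappa$ gives Theorem~\ref{thm:strata}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
The cone of $\Psi\cK_\lambda\to\cK_\lambda$ has zero image in $\QCoh(\LS_{\check G})$. It therefore lies in $\IndCoh^{\le-n}$ for every $n$, and has no nonzero maps to shifts of the coherent complex $\cK_\lambda$. So $\Psi$ induces an isomorphism on the endomorphism algebra of $\cK_\lambda$. By Theorem~\ref{thm:open}, this algebra is $\Ext^\bullet(j_{\lambda!}\omega,j_{\lambda!}\omega)=H^\bullet_\dR(U_\lambda)$.
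\end{proof}

Finally we add coefficients. Let $\mathrm{ab}\colon\Bun_G\to\Bun_{G_{\mathrm{abc}}}$ be induced by the stacky abelianization $G_{\mathrm{abc}}=G/[G,G]^{\mathrm{sc}}$. Every finite-rank local system on $\Bun_G$ is pulled back along this map \cite[Proposition~4.2]{Suz}. Suzuki constructs an equivalence $\bL_{G_{\mathrm{abc}}}\colon\Dmod(\Bun_{G_{\mathrm{abc}}})\simeq\QCoh(\LS_{\check Z})$. He proves that $\bL_G$ turns $\mathrm{ab}^!\cF\otimes^!(-)$ into convolution $\bL_{G_{\mathrm{abc}}}(\cF)\star(-)$ along the action of $\LS_{\check Z}$ on $\LS_{\check G}$ \cite[Theorem~3.12]{Suz}. With Theorem~\ref{thm:strata}, this gives the following extension of \cite[Theorem~4.4]{Suz}.

\begin{cor}\label{cor:coefficients}
For every $\cF\in\Dmod(\Bun_{G_{\mathrm{abc}}})$ and every convex $S\subset\Lambda_\Q^+$,
\[
\bL_G\big(\mathrm{ab}^!\cF\otimes^!h_{S!}h_S^*\,\omega_{\Bun_G}\big)\simeq\bL_{G_{\mathrm{abc}}}(\cF)\star\Poinc\big(\one_{\fL^{-1}(S)}\big).
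\]
\end{cor}

\end{document}
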